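\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The optimal penalty for a log-likelihood criterion based on non-stationary data}
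\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the penalty that a log-likelihood criterion needs in order to satisfy an oracle inequality in conditional Kullback-Leibler loss, when the data have arbitrary dependence and the models are only Lipschitz in their parameter. Aubert, Leh\'ericy and Reynaud-Bouret use, for a model of dimension $D$, a penalty of order $D\log^2(n)/n$ in the bounded case and $D\log^{11/2}(n)/n$ in the unbounded case. We show that $D\log(n)/n$ suffices in both cases, under weaker assumptions, and that the bound on the density ratios only enters through an additive term. Each term of our penalty has the optimal order, and the leading term has the optimal constant. In particular, in the bounded case, the best leading constant in an oracle inequality for $c$ times the BIC penalty is $c/(c-1)$ if $c>1$, and is infinite if $c\leq 1$.
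\end{abstract}

\section{Introduction}

The two classical ways to penalize a log-likelihood are Akaike's criterion (AIC) \cite{akaike}, which charges $D_m/n$ for a model $m$ with $D_m$ parameters, and Schwarz's criterion (BIC) \cite{schwarz}, which charges $D_m\log(n)/(2n)$. For independent and identically distributed (i.i.d.) data, the non-asymptotic theory of model selection justifies penalties of the first kind for well-structured models \cite{BBM,castellan,massart,SN}. In Gaussian problems, it also identifies the minimal penalty, below which selection breaks down \cite{BM}.

Both criteria are also applied to data that are neither independent nor stationary, such as the successive choices of an individual who learns a task. Aubert, Leh\'ericy and Reynaud-Bouret \cite{ALR} gave oracle inequalities for this situation; see \cite{AKLMR} for further applications. They consider an arbitrary adapted process, and measure the error by the average $\Kbf_n$ of the conditional Kullback-Leibler divergences along the trajectory. Suppose that all densities lie in $[\varepsilon,\varepsilon^{-1}]$, and that the log-densities of model $m$ are $L_m$-Lipschitz on a parameter set of diameter $M_m$. Let $b=2\log(\varepsilon^{-1})$ and $A_m=L_mM_m$. Their Theorem~1 states that the selected estimator $\tilde p$ satisfies, up to a residual term,
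\begin{equation}\label{eq:form}
(1-\kappa)\Kbf_n(\tilde p)\leq \inf_m\Big((1+\kappa)\inf_\theta \Kbf_n(p^m_\theta)+2\pen(m)\Big)
\end{equation}
as soon as
\begin{equation}\label{eq:old}
\pen(m)\geq \frac{C}{\kappa}\,(A_m+b)^2\,b^{3/2}\log^2\big(n(A_m+b)\big)\,\frac{D_m}{n}.
\end{equation}
Their Theorem~3 allows unbounded log-densities, at the price of a penalty of order $D_m\log^{11/2}(n)/n$.

One logarithm in \eqref{eq:old} can be saved with known tools. The square root of a likelihood ratio yields a supermartingale, hence a bound in Hellinger loss \cite{BC,vdG,zhang}; see \cite{huang} for a recent oracle inequality of this kind along a dependent trajectory. Passing from the Hellinger distance to the Kullback-Leibler divergence costs a factor of order $b$ \cite{WS,kaji}. This route leads to a variance term of order $b\,D_m\log(nA_m)/n$, and we do not regard that order as new. It leaves three questions open. Is the last logarithm needed? Must it be multiplied by $b$, which is of order $\log n$ in the unbounded case? And what is the right constant?

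We answer these three questions. We prove that \eqref{eq:form} holds, for any $\eta\in(0,1]$, when
\begin{equation}\label{eq:new}
\pen(m)\geq \frac{1+\eta}{\kappa}\,\frac{D_m}{2n}\log\Big(1+\frac{\kappa^2nA_m^2}{D_m}\Big)
+\frac{C}{\kappa\eta^2}\,\frac{b}{n}\Big(D_m\log\Big(1+\frac{A_m}{b}\Big)+x_m+1\Big),
\end{equation}
where the weights $x_m$ account for the number of models. The first term is essentially $1/\kappa$ times BIC, and does not involve $b$. The same theorem covers the unbounded case. We then prove that each term of \eqref{eq:new} has the optimal order, for any rule that selects an element of the models. Finally, we show that the factor $1/(2\kappa)$ in the first term is the exact price of the leading constant $1/(1-\kappa)$. Thus an AIC-like penalty cannot work in this framework. It already fails for i.i.d.\ data, and it also fails for the Bernoulli model when the data are dependent.

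The proof splits the log-likelihood ratio according to its size. The part below a small threshold is controlled by a Shtarkov integral, following \cite{OH,CBL,GM}. The rest is cut into dyadic slices, each of which only needs a coarse net of the model.

Section~\ref{sec:frame} sets the notation. Section~\ref{sec:main} contains the oracle inequality, the lower bounds and a discussion of the method. Section~\ref{sec:appli} gives two applications. All proofs are in the appendices.

\section{Framework and notation}\label{sec:frame}

We keep the framework of \cite{ALR}. Write $[n]=\{1,\dots,n\}$, $u\vee v=\max(u,v)$, $u\wedge v=\min(u,v)$ and $u_+=u\vee0$. The letter $C$ denotes a numerical constant, which may change from line to line in the proofs.

Let $n\geq2$, and let $(X_t)_{t\in[n]}$ be a process with values in a measure space $(\Xcal,\mu)$, adapted to a filtration $(\Fcal_t)_{0\leq t\leq n}$. The conditional density of $X_t$ given $\Fcal_{t-1}$ is denoted by $p^\star_t$, and $\Ebb_t$ stands for $\Ebb[\,\cdot\,|\,\Fcal_{t-1}]$. No other structure is imposed on the process.

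\subsection{Models and penalized log-likelihood}

Let $\Mcal$ be countable. For $m\in\Mcal$, let $D_m\geq1$ and let $\Theta_m$ be a non-empty subset of $\Rbb^{D_m}$. To each $\theta\in\Theta_m$ corresponds a predictable sequence $p^m_\theta=(p^m_{\theta,t})_{t\in[n]}$ of probability densities. Given a penalty $\pen:\Mcal\to\Rbb_+$, the estimator is $\tilde p=p^{\hat m}_{\hat\theta}$, where $(\hat m,\hat\theta)$ is any minimizer of
\[
(m,\theta)\longmapsto-\frac1n\sum_{t=1}^n\log p^m_{\theta,t}(X_t)+\pen(m).
\]
As in \cite{ALR}, such a minimizer is assumed to exist.

\subsection{Stochastic loss function}

The loss of a predictable sequence of densities $p$ is the random variable
\[
\Kbf_n(p)=\frac1n\sum_{t=1}^n\Ebb_t\Big[\log\frac{p^\star_t(X_t)}{p_t(X_t)}\Big].
\]
Conditional expectations of predictable functions of $X_t$ are computed as integrals against $p^\star_t\,d\mu$. They are therefore defined for all parameters simultaneously.

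\section{Main results}\label{sec:main}

\subsection{Assumptions}

The first assumption says that the candidates are rarely much smaller than the true density.

\begin{assumption}\label{hyp:tail}
For each $m\in\Mcal$ there is $b_m\geq1$ such that, for all $t\in[n]$, the variable $U^m_t=\sup_{\theta\in\Theta_m}\log\big(p^\star_t(X_t)/p^m_{\theta,t}(X_t)\big)$ satisfies
\[
\Ebb_t\exp\big((U^m_t-b_m)_+/b_m\big)\leq1+1/n\quad\text{a.s.}
\]
\end{assumption}

It holds in particular if $p^\star_t\leq e^{b_m}p^m_{\theta,t}$ for all $t$ and $\theta$. We need no upper bound on the candidates and no lower bound on $p^\star$.

\begin{assumption}\label{hyp:lip}
For each $m\in\Mcal$ there are a norm $\|\cdot\|_m$ and constants $L_m,M_m$, with $A_m:=L_mM_m\geq1$, such that $\Theta_m$ has diameter at most $M_m$ and the following holds. Let $G^m_t$ be the set of points of $\Xcal$ at which $p^\star_t$ and all the $p^m_{\theta,t}$ are positive and
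\[
|\log p^m_{\theta,t}-\log p^m_{\theta',t}|\leq L_m\|\theta-\theta'\|_m\quad\text{for all }\theta,\theta'\in\Theta_m.
\]
Then the event $\Omega_0=\{X_t\in G^m_t\text{ for all }t\in[n],\ m\in\Mcal\}$ has probability at least $1-\pi_n$, for some $\pi_n\in[0,1)$.
\end{assumption}

We take the suprema over $\Theta_m$ in these assumptions to be measurable functions of the past and of $X_t$, as is implicit in \cite{ALR}. Assumption~3 of that paper is not needed.

\subsection{Oracle inequality}

Fix weights $x_m\geq0$ such that $\Sigma=\sum_{m\in\Mcal}e^{-x_m}<+\infty$.

\begin{theorem}\label{th:main}
There is a numerical constant $C$ such that the following holds under Assumptions~\ref{hyp:tail} and~\ref{hyp:lip}. Let $\eta\in(0,1]$ and $0<\tau\leq\kappa\leq1$. Suppose that for all $m\in\Mcal$, $\pen(m)$ is at least
\[
\Delta_m(\kappa):=\frac{1+\eta}{\kappa}\,\frac{D_m}{2n}\log\Big(1+\frac{\kappa^2nA_m^2}{D_m}\Big)
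+\frac{C}{\kappa\eta^2}\,\frac{b_m}{n}\Big(D_m\log\Big(1+\frac{A_m}{b_m}\Big)+x_m+1\Big).
\]
Then for all $x\geq0$, with probability at least $1-\pi_n-2\Sigma e^{-x}$,
\[
(1-\kappa)\Kbf_n(\tilde p)\leq\inf_{m\in\Mcal}\bigg((1+\tau)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+\Big(1+\frac\kappa\tau\Big)\pen(m)
+\frac{C}{\eta^2}\Big(\frac{b_m}{\tau}+\frac{b_{\hat m}}{\kappa}\Big)\frac xn\bigg).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The choice $\tau=\kappa$ gives \eqref{eq:form}. Since $b_m\log(1+A_m/b_m)\leq A_m$, the tail parameter $b_m$ does not have to multiply the dimension at all. The version in expectation is the following.

\begin{corollary}\label{cor:exp}
In Theorem~\ref{th:main}, suppose that $b_m\leq b$ for all $m$. Then
\begin{multline*}
(1-\kappa)\Ebb[\Kbf_n(\tilde p)]\leq\Ebb\bigg[\inf_{m\in\Mcal}\Big((1+\tau)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+\Big(1+\frac\kappa\tau\Big)\pen(m)\Big)\bigg]\\
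+\frac{2Cb}{\tau\eta^2}\,\frac{1+\log(1+2\Sigma)}{n}+2b\,\pi_n.
\end{multline*}
\end{corollary}

\subsection{The bounded and unbounded cases}

The next corollary strengthens both theorems of \cite{ALR}. Case (i) follows from their Assumptions~1 and~2, and case (ii) from their Assumptions~1bis and~2bis.

\begin{corollary}\label{cor:cases}
Let $\kappa\in(0,1]$ and $\Sigma=\sum_me^{-D_m}<+\infty$. Suppose that $\Theta_m$ has diameter at most $M_m$ and that $L_mM_m\geq1$. Consider the two following cases, where $C$ is a numerical constant.
\begin{itemize}
\item[(i)] Almost surely, at every $X_t$, all densities lie in $[\varepsilon,\varepsilon^{-1}]$ with $\varepsilon<1/e$, and the log-densities of each model $m$ are $L_m$-Lipschitz. Let $\pi_n=0$, $b_m=2\log(\varepsilon^{-1})$ and
\[
\pen(m)\geq\frac C\kappa\Big(\log n+b_m\log\Big(2+\frac{L_mM_m}{b_m}\Big)\Big)\frac{D_m}{n}.
\]
\item[(ii)] There are $B_m\geq1$ such that $\Pbb(U^m_t>B_my\,|\,\Fcal_{t-1})\leq e^{-y}$ for all $t$, $m$ and $y\geq1$. With probability at least $1-1/n$, at every $X_t$, the log-densities of each model $m$ are $(L_m\log n)$-Lipschitz. Let $\pi_n=1/n$, $b_m=B_m\log(e^2n)$ and
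\[
\pen(m)\geq\frac C\kappa\,B_m\log\Big(2+\frac{L_mM_m}{B_m}\Big)\frac{D_m\log n}{n}.
\]
\end{itemize}
In both cases, for all $x\geq0$, with probability at least $1-\pi_n-2\Sigma e^{-x}$,
\[
(1-\kappa)\Kbf_n(\tilde p)\leq\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)+\frac C\kappa(b_m+b_{\hat m})\frac xn\Big).
\]
\end{corollary}

Corollaries~\ref{cor:exp} and~\ref{cor:cases} are proved in Appendix~\ref{app:cor}. In case (i), the residual term no longer depends on $\hat m$. In both cases, the factor $\log n$ in the failure probability of \cite{ALR} has disappeared.

\subsection{Optimality}

We first show that no term of $\Delta_m(\kappa)$ can be reduced by more than a numerical factor, even for i.i.d.\ data and even if the penalized likelihood is replaced by another selection rule.

\begin{theorem}\label{th:order}
There is a numerical constant $c_0>0$ such that the following holds for all $\kappa\in(0,1]$ and $A,b\geq1$.
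\begin{itemize}
\item[(i)] Let $D\geq1$ be an integer with $D\log(1+A)\leq\kappa^2n$. There are a model $\{p_\theta:\theta\in\Theta\subset\Rbb^D\}$ and a finite set of i.i.d.\ laws, under each of which Assumptions~\ref{hyp:tail} and~\ref{hyp:lip} hold with constants $A$, $b$ and $\pi_n=0$, such that any estimator $\hat p$ with values in the model satisfies, under one of these laws,
\[
\Ebb[\Kbf_n(\hat p)]\geq(1+\kappa)\inf_{\theta\in\Theta}\Kbf_n(p_\theta)+\frac{c_0D}{\kappa n}\Big(\log\Big(1+\frac{\kappa^2nA^2}{D}\Big)+b\log\Big(1+\frac Ab\Big)\Big).
\]
\item[(ii)] Let $N\geq2$ be an integer with $\log N\leq\kappa^2n$. The same holds for selection among $N$ one-point models with $b_m=b$, the last term being replaced by $c_0\,b\log(N)/(\kappa n)$.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:order}.
\end{proof}

Corollary~\ref{cor:exp}, applied with $\kappa/4$ in place of $\kappa$ and $\tau$, gives the leading constant $1+\kappa$ with a remainder of order $\Delta_m(\kappa)$. Part (i) matches the two terms of $\Delta_m(\kappa)$ that are proportional to $D_m$, and part (ii) matches the remaining ones, with $x_m=\log N$. The restriction to estimators with values in the models matters: aggregation procedures that leave the models can have leading constant one, see for instance \cite{CLMQZ}.

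We now turn to the constant in the first term.

\begin{theorem}\label{th:const}
Let $c>0$ and $\rho\geq0$ with $\rho>c(c-1)$, and let $H_n=\frac{D}{2n}\log\frac nD$. In each of the two settings below, for $n$ large enough, there are a process, a model $m=0$ reduced to one sequence $p^0$, and a model $m=1$ indexed by a cube of $\Rbb^D$, with the following properties. All densities lie in $[1/8,2]$, and Assumptions~\ref{hyp:tail} and~\ref{hyp:lip} hold with $A_m=b_m=3$ and $\pi_n=0$. If $\pen(1)\leq(c+o(1))H_n$, then as $n\to\infty$,
\[
\Pbb(\hat m=1)\to1,\qquad\frac{\Kbf_n(\tilde p)}{H_n}\to(c\vee1)^2\ \text{ in probability},\qquad\frac{\Kbf_n(p^0)}{H_n}\to\rho\ \text{ in }L^1.
\]
\begin{itemize}
\item[(a)] The data are binary, $D=D(n)=o(n)$, and model $1$ is the model of independent Bernoulli variables with one parameter on each of $D$ blocks of time.
\item[(b)] The data are i.i.d., as they are under every candidate, and $D$ is fixed.
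\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:const}.
\end{proof}

When $c<1$ we may take $\rho=0$, and then $p^0=p^\star$. So any penalty below a fraction of BIC, and AIC in particular, can discard the true distribution in favour of an estimator with loss $H_n$. By (a), smoothness and identifiability of the models do not prevent this. By (b), independence of the data does not prevent it either.

Theorems~\ref{th:main} and~\ref{th:const} together describe the multiples of BIC. Fix $A,b\geq3$ and $\Sigma\geq1$. Consider all processes and collections of models that satisfy Assumptions~\ref{hyp:tail} and~\ref{hyp:lip} with $A_m\leq A$, $b_m\leq b$, $\pi_n=0$ and $\sum_me^{-D_m}\leq\Sigma$. Call $\Lambda\geq1$ a \emph{leading constant} for a penalty if there are $\Lambda'$ and $n_0$ such that, for all $n\geq n_0$ and all these problems,
\[
\Ebb[\Kbf_n(\tilde p)]\leq\Ebb\Big[\inf_{m\in\Mcal}\Big(\Lambda\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+\Lambda'\pen(m)\Big)\Big].
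\]

\begin{corollary}\label{cor:bic}
Let $\pen(m)=c\,D_m\log(n)/(2n)$ with $c>0$. If $c>1$, the infimum of the leading constants is $c/(c-1)$, whatever $A$, $b$ and $\Sigma$. If $c\leq1$, there is no leading constant.
\end{corollary}

The proof is in Appendix~\ref{app:cor}. The penalty of this corollary does not require any knowledge of $A$ or $b$, although $n_0$ depends on them.

\subsection{Why is the penalty a multiple of BIC?}

\paragraph{A heuristic.}
Suppose that the log-likelihood ratio of a candidate at total divergence $K$ from the truth is Gaussian, with mean $-K$ and variance $2K$. A Lipschitz model can contain about $e^H$ nearly independent such candidates, with $H=\frac D2\log n$. The best of them exceeds its mean by $2\sqrt{KH}$, which is at most $\kappa K+H/\kappa$. This suggests the first term of \eqref{eq:new}. The difficulty is that the variance can be as large as $bK$ instead of $2K$.

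\paragraph{Shtarkov integrals.}
The expected supremum of the likelihood ratio over a model is bounded by its Shtarkov integral \cite{shtarkov}. Opper and Haussler \cite{OH} and Cesa-Bianchi and Lugosi \cite{CBL} bound this integral by covering the model and chaining within each cell, under the law of the centre of the cell. For parametric classes this gives the term $\frac D2\log n$ \cite{CBL}. Gr\"unwald and Mehta \cite{GM} apply the idea to normalized exponentials of a loss, and obtain excess risk bounds for i.i.d.\ data. Lemma~\ref{lem:shtarkov} is a martingale version of this argument. We also borrow from \cite{GM} the practice of combining exponential moment bounds by H\"older's inequality.

\paragraph{Slicing the log-likelihood ratio.}
Applied to the whole log-likelihood ratio, that argument would multiply $H$ by $b$. We apply it only to the ratio truncated at a small level, for which the variance is close to $2K$ at worst. The slice of the ratio between levels $s$ and $2s$ vanishes except on a set whose probability is controlled by the loss. For this slice, a net of mesh $s/4$ is enough, and the size of this net does not depend on $n$. This is why $b$ and $\log n$ are added instead of multiplied. Tying truncation levels to chaining scales is an idea familiar from \cite{ossiander}.

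\paragraph{Related lower bounds.}
The blow-up of the leading constant at a critical penalty is known in Gaussian model selection \cite{BM}, and factors such as $c/(c-1)$ occur in upper bounds for minimum description length estimators in Hellinger-type losses \cite{zhang}. That selectors cannot combine leading constant one with a fast rate is classical \cite{JRT}. A term of order $D\log n$ is known to be unavoidable in universal coding \cite{rissanen}, in linear regression with adaptive covariates \cite{lattimore}, and for the likelihood ratio statistic of logistic regression under the worst design \cite{CPZ}. To our knowledge, the additive form of \eqref{eq:new}, its optimality, and the exact constant of Corollary~\ref{cor:bic} for the Kullback-Leibler loss are new. We have not tried to optimize $C$ or the dependence on $\eta$.

\section{Applications}\label{sec:appli}

Corollary~\ref{cor:cases} applies wherever the assumptions of \cite{ALR} have been checked. We give two examples in which the gain goes beyond one logarithm.

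\subsection{Histograms with small cells}

\paragraph{Validation of the assumptions.}
Let $X_t\in[0,1]$ with $p^\star_t\leq n^\alpha$, for some $\alpha\geq1$. Let model $m$ consist of the histogram densities on $D_m$ equal cells, with heights in $[n^{-\alpha},n^\alpha]$, and suppose that there is at most one model of each dimension. Use the log-heights as parameters, with the supremum norm. Then the assumptions hold with $A_m=b_m=2\alpha\log n$, $\pi_n=0$ and $x_m=D_m$.

\paragraph{Result.}
Theorem~\ref{th:main} gives an oracle inequality in Kullback-Leibler loss with a penalty of order $\alpha D_m\log(n)/(\kappa n)$, for any dependence between the observations. With the same parameterization, \eqref{eq:old} is of order $D_m\log^{11/2}(n)/n$, and the route through the Hellinger distance gives $D_m\log^2(n)/n$.

\subsection{Variable selection in neuronal networks}

\paragraph{Validation of the assumptions.}
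Let $X^j_t\in\{0,1\}$ indicate a spike of neuron $j$ at time $t$, let $F$ be the finite set of observed neurons, and let $X_t=X^i_t$ for a fixed $i\in F$. A model is a pair $m=(V,R)$, where $V\subset F$ is non-empty and $R\geq1$ is a lag for which the past is recorded. Its spiking probabilities are
\[
\phi\Big(\sum_{j\in V}\sum_{u=1}^R\theta_{j,u}X^j_{t-u}\Big),\qquad\|\theta\|_1\leq M/2,
\]
where $\phi$ is $L$-Lipschitz and takes values in $[\varepsilon,1-\varepsilon]$ on $[-M/2,M/2]$. Then $D_m=R|V|$, and the assumptions hold with $A_m=1\vee(LM/\varepsilon)$, $b_m=1\vee\log(\varepsilon^{-1})$ and $\pi_n=0$. Following the usual choice of weights \cite{BBM}, take $x_m=|V|\log|F|+R$, so that $\Sigma\leq1$.

\paragraph{Result.}
For fixed $L$, $M$, $\varepsilon$ and $\kappa$, Theorem~\ref{th:main} allows a penalty of order
\[
\frac{R|V|\log n+|V|\log|F|}{n}
\]
for selection among all subsets of $F$. No stationarity or restricted eigenvalue condition is required. In \cite{ALR}, this collection of models is excluded because it makes $\Sigma$ too large.

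\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Throughout, $h_t$ denotes a predictable function evaluated at $X_t$, and
\[
Z(h)=\sum_{t=1}^n(h_t-\Ebb_th_t).
\]
Let $y^m_t(\theta)=\log\big(p^\star_t(X_t)/p^m_{\theta,t}(X_t)\big)$. The theorem follows from a uniform bound on $Z(y^m(\theta))$.

\begin{proposition}\label{prop:dev}
There is a numerical constant $C$, to be used in the definition of $\Delta_m$, such that for all $m\in\Mcal$, $\kappa,\eta\in(0,1]$, $\sigma\in\{-1,1\}$ and $x\geq0$, the following holds on $\Omega_0$ outside an event of probability at most $e^{-x_m-x}$:
\[
\forall\theta\in\Theta_m,\qquad\frac\sigma n Z(y^m(\theta))\leq\kappa\Kbf_n(p^m_\theta)+\Delta_m(\kappa)+\frac{Cb_m}{\kappa\eta^2}\,\frac xn .
\]
\end{proposition}

Indeed, $\frac1n\sum_ty^m_t(\theta)=\Kbf_n(p^m_\theta)+\frac1nZ(y^m(\theta))$. By definition of $(\hat m,\hat\theta)$, for all $m$ and $\theta\in\Theta_m$,
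\[
\Kbf_n(\tilde p)\leq\Kbf_n(p^m_\theta)+\pen(m)+\frac1nZ(y^m(\theta))-\frac1nZ(y^{\hat m}(\hat\theta))-\pen(\hat m).
\]
Apply Proposition~\ref{prop:dev} to every model, once with $\sigma=-1$ and $\kappa$, and once with $\sigma=1$ and $\tau$. The exceptional events have total probability at most $2\Sigma e^{-x}$. Since $\Delta_{\hat m}(\kappa)\leq\pen(\hat m)$ and $\Delta_m(\tau)\leq\frac\kappa\tau\Delta_m(\kappa)\leq\frac\kappa\tau\pen(m)$, Theorem~\ref{th:main} follows.

The rest of this appendix proves the proposition. We fix $m$ and drop it from the notation.

\subsection{Preliminaries}

Let $d(\theta,\theta')=L\|\theta-\theta'\|$, so that $\Theta$ has diameter at most $A$ for $d$. A family $(h_t(\theta))_{t\in[n],\theta\in\Theta}$ is called \emph{Lipschitz} if $|h_t(\theta)-h_t(\theta')|\leq d(\theta,\theta')$ for all $t,\theta,\theta'$ and every value of $X_t$. When a supremum below is not clearly measurable, the proofs bound it by a measurable variable with the stated exponential moment, and the statements are meant in this sense.

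The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:shtarkov}
Let $f$ be a Lipschitz family with $\Ebb_te^{|f_t(\theta)|}<+\infty$, and let $0<|\lambda|\leq1$. Then
\[
\Ebb\sup_{\theta\in\Theta}\exp\sum_{t=1}^n\Big(\lambda f_t(\theta)-\log\Ebb_te^{\lambda f_t(\theta)}\Big)\leq(310A)^D\Big(1+\frac{\lambda^2nA^2}{D}\Big)^{D/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:slice}
Let $v$ be a Lipschitz family, $s>0$ and $|\lambda|\leq1/s$. Let $g_s(u)=\big((u\wedge2s)-s\big)_+$ and $V_s(\theta)=\sum_t\Ebb_t\one_{v_t(\theta)>s/2}$. Then
\[
\Ebb\exp\bigg(\frac12\sup_{\theta\in\Theta}\Big[\lambda Z\big(g_s(v(\theta))\big)-\frac54\lambda^2s^2V_s(\theta)\Big]\bigg)\leq\Big(4+\frac{32A}{s}\Big)^D.
\]
\end{lemma}

Since $e^u\leq1+u+u^2$ for $|u|\leq1$, successive conditioning gives
\begin{equation}\label{eq:super}
\Ebb\exp\Big(Z(h)-\sum_t\Ebb_th_t^2\Big)\leq1\qquad\text{whenever }|h_t|\leq1\text{ for all }t.
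\end{equation}

Let $\psi(u)=e^{-u}-1+u$. This function is non-negative, decreasing on $\Rbb_-$ and increasing on $\Rbb_+$. Since $\Ebb_te^{-y_t(\theta)}\leq1$,
\begin{equation}\label{eq:Psi}
\Psi(\theta):=\sum_t\Ebb_t\psi(y_t(\theta))\leq n\Kbf_n(p_\theta),
\end{equation}
and the right-hand side is finite by Assumption~\ref{hyp:tail}. We have
\begin{equation}\label{eq:psi1}
\psi(u)\geq\frac{u^2}{2}\ \text{ for }u\leq0,\qquad\psi(u)\geq(u-1)\vee\frac{u(u\wedge1)}{3}\ \text{ for }u\geq0.
\end{equation}
For the last bound, use $\psi(u)\geq u^2/2-u^3/6$ on $[0,1]$, and $\psi(u)/u\geq\psi(1)=1/e$ for $u\geq1$. Moreover, for $a\geq0$,
\begin{equation}\label{eq:psi2}
\psi(\lambda u)\leq\lambda^2e^a\psi(u)\qquad\text{for }|\lambda|\leq1\text{ and }u\leq a.
\end{equation}
Indeed, the power series gives $\psi(\lambda u)\leq\lambda^2\psi(-|u|)$, and for $0\leq u\leq a$ we have $\psi(-u)=\int_0^u(e^r-1)dr\leq e^a\int_0^u(1-e^{-r})dr=e^a\psi(u)$.

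Finally, write $Y\preceq(\alpha,\beta)$ if $\Ebb[\one_{\Omega_0}e^{(Y-\alpha)/\beta}]\leq1$, where $\beta>0$. By H\"older's inequality, $Y\preceq(\alpha,\beta)$ and $Y'\preceq(\alpha',\beta')$ imply $Y+Y'\preceq(\alpha+\alpha',\beta+\beta')$. By Markov's inequality, $Y\preceq(\alpha,\beta)$ implies $\Pbb(\Omega_0\cap\{Y>\alpha+\beta x\})\leq e^{-x}$.

\subsection{Decomposition of the log-likelihood ratio}

Set
\[
a=\frac\eta4,\qquad\lambda=\frac{\kappa}{1+\eta},\qquad\epsilon=\frac{\kappa\eta}{128},\qquad\bar b=b\wedge3A,\qquad\Gamma=b\log\Big(1+\frac Ab\Big).
\]
The map $u\mapsto u\log(1+A/u)$ is increasing, so $\Gamma\geq\log(1+A)\geq\log2$. Fix $\theta_0\in\Theta$ and define
\[
z_t(\theta)=(y_t(\theta)\wedge b)\one_{X_t\in G_t},\qquad T_t=(z_t(\theta_0)-2A)_+,\qquad v_t(\theta)=z_t(\theta)-T_t.
\]
The families $z$ and $v$ are Lipschitz. We have $0\leq T_t\leq b$ and $v_t(\theta)\leq\bar b$. If $T_t>0$, then $v_t(\theta)=z_t(\theta)-z_t(\theta_0)+2A\geq A\geq1$, so that $1\leq v_t(\theta)\leq z_t(\theta)$ and $T_t\leq z_t(\theta)-1$. With \eqref{eq:psi1}, it follows that in all cases, for every $\theta$,
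\begin{equation}\label{eq:dom}
\psi(v_t(\theta))\leq\psi(z_t(\theta))\leq\psi(y_t(\theta))\qquad\text{and}\qquad T_t\leq\psi(y_t(\theta)).
\end{equation}
Let $\Scal$ be the set of the numbers $a2^k$, $k\geq0$, that are smaller than $\bar b$. Let $f_t(\theta)=v_t(\theta)\wedge a$ and $w_t(\theta)=y_t(\theta)-z_t(\theta)$. Since $v_t(\theta)\leq\bar b$,
\begin{equation}\label{eq:dec}
y_t(\theta)=f_t(\theta)+\sum_{s\in\Scal}g_s(v_t(\theta))+T_t+w_t(\theta).
\end{equation}
We control the four parts in turn.

\paragraph{The truncated part.}
The family $f$ is Lipschitz, $f\leq a$ and $\psi(f)\leq\psi(v)\leq\psi(y)$. In particular $\Ebb_te^{|f_t(\theta)|}$ is finite. By $\log u\leq u-1$ and \eqref{eq:psi2},
\[
\log\Ebb_te^{\sigma\lambda f_t(\theta)}\leq\sigma\lambda\Ebb_tf_t(\theta)+\Ebb_t\psi(-\sigma\lambda f_t(\theta))\leq\sigma\lambda\Ebb_tf_t(\theta)+\lambda^2e^a\Ebb_t\psi(y_t(\theta)).
\]
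Lemma~\ref{lem:shtarkov}, together with $\lambda\leq\kappa$ and $\log(310A)\leq C\Gamma$, then gives
\begin{equation}\label{eq:p1}
\sup_\theta\big[\sigma Z(f(\theta))-\lambda e^a\Psi(\theta)\big]\preceq\bigg(\frac{D}{2\lambda}\log\Big(1+\frac{\kappa^2nA^2}{D}\Big)+\frac{CD\Gamma}{\lambda},\ \frac1\lambda\bigg).
\end{equation}

\paragraph{The slices.}
For $s\in\Scal$, apply Lemma~\ref{lem:slice} with the parameter $\sigma\epsilon/(s\vee1)$. It reads
\[
\sup_\theta\Big[\sigma Z\big(g_s(v(\theta))\big)-\frac54\epsilon\,s(s\wedge1)V_s(\theta)\Big]\preceq\bigg(\frac{2D}{\epsilon}(s\vee1)\log\Big(4+\frac{32A}{s}\Big),\ \frac2\epsilon(s\vee1)\bigg).
\]
For $u>0$, the elements of $\Scal$ smaller than $2u$ sum to at most $4u$. Hence, by \eqref{eq:psi1},
\[
\sum_{s\in\Scal}s(s\wedge1)\one_{u>s/2}\leq8u(u\wedge1)\leq24\psi(u).
\]
By \eqref{eq:dom}, this gives $\sum_ss(s\wedge1)V_s(\theta)\leq24\Psi(\theta)$.

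At most $\log_2(8/\eta)$ elements of $\Scal$ are smaller than $1$. Therefore $\sum_s(s\vee1)\leq\log_2(8/\eta)+2\bar b\leq Cb/\eta$, and
\[
\sum_{s\in\Scal,\,s<1}\log\Big(4+\frac{32A}{s}\Big)\leq\log_2\Big(\frac8\eta\Big)\log\Big(\frac{144A}{\eta}\Big)\leq\frac{C\Gamma}{\eta}.
\]
Each interval $(2^{-i-1}\bar b,2^{-i}\bar b]$ contains at most one element of $\Scal$, and $A/\bar b\geq1/3$. Therefore
\[
\sum_{s\in\Scal,\,s\geq1}s\log\Big(4+\frac{32A}{s}\Big)\leq\sum_{i\geq0}2^{-i}\bar b\log\Big(4+\frac{2^{i+6}A}{\bar b}\Big)\leq C\bar b\log\Big(1+\frac A{\bar b}\Big)\leq C\Gamma.
\]
Summing over $s$, we obtain
\begin{equation}\label{eq:p2}
\sup_\theta\Big[\sigma\sum_{s\in\Scal}Z\big(g_s(v(\theta))\big)-30\epsilon\Psi(\theta)\Big]\preceq\Big(\frac{CD\Gamma}{\epsilon\eta},\ \frac{Cb}{\epsilon\eta}\Big).
\end{equation}

\paragraph{The part that does not depend on the parameter.}
Apply \eqref{eq:super} to $h_t=\sigma\epsilon T_t/b$. By \eqref{eq:dom}, $T_t^2\leq bT_t\leq b\,\psi(y_t(\theta))$ for every $\theta$. Hence
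\begin{equation}\label{eq:p3}
\sup_\theta\big[\sigma Z(T)-\epsilon\Psi(\theta)\big]\preceq(0,\ b/\epsilon).
\end{equation}

\paragraph{The remainder.}
If $X_t\in G_t$, then $0\leq w_t(\theta)\leq(U_t-b)_+$. Otherwise $w_t(\theta)=y_t(\theta)$. By \eqref{eq:psi1}, $(-u)_+\leq\epsilon\psi(u)+1/(2\epsilon)$ for all $u$. So in all cases,
\[
|w_t(\theta)|\leq(U_t-b)_++\Big(b+\frac1{2\epsilon}+\epsilon\psi(y_t(\theta))\Big)\one_{X_t\notin G_t}.
\]
Assumption~\ref{hyp:tail} gives $\Ebb_t(U_t-b)_+\leq b/n$. Let $\Pi=\sum_t\Ebb_t\one_{X_t\notin G_t}$. On $\Omega_0$, for all $\theta$,
\[
|Z(w(\theta))|\leq\sum_t(U_t-b)_++b+\Big(b+\frac1{2\epsilon}\Big)\Pi+\epsilon\Psi(\theta).
\]
Since $(1+1/n)^n\leq e$, Assumption~\ref{hyp:tail} also gives $\sum_t(U_t-b)_+\preceq(b,b)$. Since $(1-u)e^u\leq1$, each factor of
\[
\prod_{t=1}^n\one_{X_t\in G_t}\exp\big(\Ebb_t\one_{X_t\notin G_t}\big)
\]
has conditional expectation at most $1$, so $\Pi\preceq(0,1)$. Hence
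\begin{equation}\label{eq:p4}
\sup_\theta\big[\sigma Z(w(\theta))-\epsilon\Psi(\theta)\big]\preceq\Big(2b,\ 2b+\frac1{2\epsilon}\Big).
\end{equation}

\subsection{Conclusion}

We have $e^a\leq(1-\eta/4)^{-1}$ and $(1+\eta)(1-\eta/4)^2\geq(1+\eta)(1-\eta/2)\geq1$. Thus $\lambda e^a\leq\kappa(1-\eta/4)$, that is, $\lambda e^a+32\epsilon\leq\kappa$. Add \eqref{eq:p1}, \eqref{eq:p2}, \eqref{eq:p3} and \eqref{eq:p4}, and use \eqref{eq:Psi} and \eqref{eq:dec}:
\[
\sup_\theta\big[\sigma Z(y(\theta))-\kappa n\Kbf_n(p_\theta)\big]\preceq\bigg(\frac{1+\eta}{\kappa}\,\frac D2\log\Big(1+\frac{\kappa^2nA^2}{D}\Big)+\frac{C(D\Gamma+b)}{\kappa\eta^2},\ \frac{Cb}{\kappa\eta^2}\bigg).
\]
Markov's inequality at level $x_m+x$ proves Proposition~\ref{prop:dev}. \qed

\section{Proof of the Corollaries}\label{app:cor}

\paragraph{Corollary~\ref{cor:exp}.}
Let $Y$ be the difference between $(1-\kappa)\Kbf_n(\tilde p)$ and the infimum that appears in the corollary. Let $\beta=2Cb/(\tau\eta^2n)$. The proof of Theorem~\ref{th:main} shows that $\Pbb(\Omega_0\cap\{Y>\beta x\})\leq1\wedge2\Sigma e^{-x}$ for all $x\geq0$. Integrating gives $\Ebb[Y_+\one_{\Omega_0}]\leq\beta(1+\log(1+2\Sigma))$. Outside $\Omega_0$, we use $Y\leq\Kbf_n(\tilde p)\leq b+b/n\leq2b$, which follows from Assumption~\ref{hyp:tail}. \qed

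\paragraph{Corollary~\ref{cor:cases}.}
We apply Theorem~\ref{th:main} with $\eta=1$, $\tau=\kappa$ and $x_m=D_m$. Using $\log(1+A_m)\leq b_m\log(1+A_m/b_m)$, we get
\begin{equation}\label{eq:simple}
\Delta_m(\kappa)\leq\frac C\kappa\Big(\log n+b_m\log\Big(2+\frac{A_m}{b_m}\Big)\Big)\frac{D_m}{n}.
\end{equation}
In case (i), $U^m_t\leq b_m$ and $A_m=L_mM_m$, and the result follows. In case (ii), let $\ell=\log(e^2n)$, so that $2\leq\ell\leq4\log n$ and $b_m=B_m\ell$. Then
\[
\Ebb_te^{(U^m_t-b_m)_+/b_m}\leq1+\int_0^\infty e^se^{-\ell(1+s)}ds=1+\frac{e^{-\ell}}{\ell-1}\leq1+\frac1n,
\]
which is Assumption~\ref{hyp:tail}. Assumption~\ref{hyp:lip} holds with $L_m\ell$ in place of $L_m$, so $A_m/b_m=L_mM_m/B_m$. The result follows from \eqref{eq:simple}. \qed

\paragraph{Corollary~\ref{cor:bic}.}
Let $c>1$ and $\Lambda>c/(c-1)$. Choose $\kappa\in(1/c,1)$, $\tau\in(0,\kappa]$ and $\eta\in(0,1]$ such that $(1+\tau)/(1-\kappa)\leq\Lambda$ and $(1+\eta)/\kappa<c$. With $x_m=D_m$,
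\[
\Delta_m(\kappa)\leq\frac{1+\eta}{\kappa}\,\frac{D_m\log n}{2n}+C'\frac{D_m}{n},
\]
where $C'$ depends only on $A,b,\kappa,\eta$. So there is $n_0$ such that, for $n\geq n_0$ and all $m$, $\pen(m)$ exceeds both $\Delta_m(\kappa)$ and the residual term of Corollary~\ref{cor:exp}. That corollary shows that $\Lambda$ is a leading constant.

Conversely, let $c>0$ and let $\Lambda$ be a leading constant. Apply Theorem~\ref{th:const} with $D$ fixed, regarding model $0$ as a subset of $\Rbb$, so that $D_0=1$. Bound the infimum by its term $m=0$, divide by $H_n$ and let $n\to\infty$. By Fatou's lemma,
\[
(c\vee1)^2\leq\Lambda\rho+\Lambda'c/D.
\]
Let $D\to\infty$, and let $\rho$ decrease to $(c(c-1))_+$. This gives $\Lambda\geq c/(c-1)$ if $c>1$, and a contradiction if $c\leq1$. \qed

\section{Proof of the lower bounds}

\subsection{Proof of Theorem~\ref{th:order}}\label{app:order}

Write $\kl(q,q')$ for the Kullback-Leibler divergence between two Bernoulli laws, and let $k=\kappa^2n/D$.

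\paragraph{Construction.}
Fix an integer $N\geq2$, $q\in(0,1/2]$ and $s>0$. Set
\[
\nu=\frac{8\kappa}{1+8\kappa},\qquad q_1=qe^{-s},\qquad q_0=q-\nu(q-q_1),\qquad\omega=\log\frac{q(1-q_1)}{q_1(1-q)}.
\]
Since $(1-q_1)/(1-q)\leq1+s$, we have $s\leq\omega\leq2s$.

An observation is $(I,Y_1,\dots,Y_N)$. Under the reference measure $\mu$, the index $I$ is uniform on $[D]$ and the $Y_j$ are independent Bernoulli$(q)$ variables, independent of $I$. For $\theta\in\Theta=[N]^D$, the density $p_\theta$ is obtained by changing the parameter of $Y_{\theta_I}$ to $q_1$, conditionally on $I$. For $\theta^\star\in\Theta$, the true law $P_{\theta^\star}$ is obtained by changing the parameter of $Y_{\theta^\star_I}$ to $q_0$.

All these densities lie in $[e^{-s},e^s]$, and $\log p_\theta=-\omega Y_{\theta_I}+\text{constant}$. So, with the supremum norm on $\Theta$, both assumptions hold with constants $A$ and $b$ provided that
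\begin{equation}\label{eq:constraints}
2s\leq b\qquad\text{and}\qquad2s(N-1)\leq A.
\end{equation}
Let $u=(q-q_1)\omega$. Under $P_{\theta^\star}$,
\[
\Kbf_n(p_\theta)=\kl(q_0,q_1)+\frac{\nu u}{D}\sum_{i=1}^D\one_{\theta_i\neq\theta^\star_i},
\]
and $\kl(q_0,q_1)\leq\kl(q_0,q_1)+\kl(q_1,q_0)\leq(q_0-q_1)\omega=(1-\nu)u$.

\paragraph{Fano's argument.}
Draw $\theta^\star$ uniformly in $\Theta$, and fix $i\in[D]$. Compare the joint law of $\theta^\star$ and the sample with the law obtained by leaving all the $Y_j$ with parameter $q$ when $I=i$. Under the second law the sample is independent of $\theta^\star_i$, so any estimator $\hat\theta$ satisfies $\hat\theta_i=\theta^\star_i$ with probability $1/N$. The divergence of the first law from the second is
\[
\frac nD\kl(q_0,q)\leq\frac nD\,\frac{(q-q_0)^2}{q(1-q)}\leq128\,kq(s\wedge1)^2.
\]
By the data processing inequality, this bounds $\kl(\Pbb(\hat\theta_i=\theta^\star_i),1/N)$. Now $\kl(3/4,1/N)>\frac16\log N$: this is checked directly for $N=2$, and follows from $\kl(3/4,1/N)\geq\frac34\log N-0.57$ for $N\geq3$. Hence $\Pbb(\hat\theta_i\neq\theta^\star_i)\geq1/4$ as soon as
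\begin{equation}\label{eq:fano}
768\,kq(s\wedge1)^2\leq\log N.
\end{equation}
In that case, on average over $\theta^\star$, and thus for some $\theta^\star$,
\begin{equation}\label{eq:excess}
\Ebb[\Kbf_n(p_{\hat\theta})]-(1+\kappa)\inf_\theta\Kbf_n(p_\theta)\geq\frac{\nu u}{4}-\kappa(1-\nu)u=\frac{\nu u}{8}\geq\frac{\kappa}{18}\,q\,s(s\wedge1).
\end{equation}
The last step uses $\nu\geq8\kappa/9$, $\omega\geq s$ and $1-e^{-s}\geq(s\wedge1)/2$.

\paragraph{Choice of the parameters.}
For (i), recall that $k\geq\log(1+A)$. We make two choices, both with $N=1+\lfloor A/(2s)\rfloor$.

First, take $s=(A\wedge b)/2$ and $q=\log(N)/(768k)$. Then $2\leq N\leq1+A$, so $q\leq1/2$, and \eqref{eq:constraints} and \eqref{eq:fano} hold. If $b\leq A$, then $N^2\geq1+A/b$. If $b>A$, then $N=2$ and $s=A/2$. In both cases $s\log N\geq\frac b4\log(1+A/b)$. Since $s\geq1/2$, the right-hand side of \eqref{eq:excess} is at least a numerical constant times $\frac{D}{\kappa n}\,b\log(1+A/b)$.

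Second, let $h=\log(1+kA^2)$, and take $q=1/2$ and $s^2=h/(1536k)$. Since $h\leq k+2\log A\leq3k$, we have $s\leq1/2$, so \eqref{eq:constraints} holds and $N\geq2$. Moreover,
\[
N^2\geq\frac{A^2}{4s^2}=384\,\frac{e^h-1}{h}\geq e^{h/2}.
\]
So $\log N\geq h/4=768\,kqs^2$, which is \eqref{eq:fano}. The right-hand side of \eqref{eq:excess} is now a numerical constant times $\frac{D}{\kappa n}h$. Keeping the better of the two choices proves (i).

For (ii), take $D=1$, $s=b/2$ and $q=\log(N)/(768k)$, and regard each $p_\theta$ as a separate model. The second condition in \eqref{eq:constraints} is then not needed, and \eqref{eq:excess} gives the result. \qed

\subsection{Proof of Theorem~\ref{th:const}}\label{app:const}

Let $\gamma=c\vee1$, let $\hat p$ be a maximum likelihood estimator in model $1$, and let
\[
\mathbf L_n(p)=\frac1n\sum_t\log\frac{p_t(X_t)}{p^\star_t(X_t)}.
\]
It is enough to build examples in which
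\begin{equation}\label{eq:goal}
\frac{\Kbf_n(\hat p)}{H_n}\to\gamma^2,\qquad\frac{\mathbf L_n(\hat p)}{H_n}\geq2\gamma-\gamma^2-o_\Pbb(1),\qquad\frac{\Kbf_n(p^0)}{H_n}\to\rho,\qquad\frac{\mathbf L_n(p^0)}{H_n}\to-\rho,
\end{equation}
where the limits are in probability, the third one being also in $L^1$. Indeed, the conditions on $\rho$ give $2\gamma-\gamma^2-c>-\rho$. Since $\pen(0)\geq0$, model $1$ is then selected with probability tending to one.

\paragraph{Setting (a).}
Let $\Xcal=\{-1,1\}$ with the counting measure, and $\Fcal_t=\sigma(X_1,\dots,X_t)$. Split $[n]$ into $D$ blocks of lengths $\lfloor n/D\rfloor$ or $\lceil n/D\rceil$. For $\theta\in[-1/2,1/2]^D$ and $t$ in block $i$, let $p_{\theta,t}(\pm1)=(1\pm\theta_i)/2$. The log-densities are $2$-Lipschitz for the supremum norm. The process restarts on each block, so we describe a single block, indexed by $[k]$, with $k\to\infty$.

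The true process follows a learning rule with decreasing step. Let $\vartheta_1=0$, $p^\star_t(\pm1)=(1\pm\vartheta_t)/2$ and
\[
\vartheta_{t+1}=\vartheta_t+a_t\zeta_t,\qquad\zeta_t=\frac{X_t}{1+\vartheta_tX_t},\qquad a_t=\frac{\gamma}{t+\log k}\one_{|\vartheta_t|\leq1/4}.
\]
For large $k$, induction gives $|\vartheta_t|\leq1/2$ and $|\zeta_t|\leq2$. Let $p^0_t(\pm1)=(1\pm(\vartheta_t+\delta))/2$, with $\delta=\sqrt{\rho\log(k)/k}$. For large $k$, all probabilities lie in $[1/8,7/8]$.

Since $\Ebb_t\zeta_t=0$, the sequence $(\vartheta_t)$ is a martingale, and $\Ebb\vartheta_{k+1}^2\leq4\gamma^2/\log k$. By Doob's inequality, $\max_t|\vartheta_t|\to0$ in probability. Hence $\max_t|\zeta_t^2-1|\to0$ in probability, and with probability tending to one, $a_t=\gamma/(t+\log k)$ for all $t$.

Let $\bar\theta=\vartheta_{k+1}$, so that $\bar\theta-\vartheta_t=\sum_{s\geq t}a_s\zeta_s$. Exchanging sums,
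\begin{align*}
\sum_t(\bar\theta-\vartheta_t)^2&=\sum_ss\,a_s^2\zeta_s^2+2\sum_sa_s\zeta_s\sum_{r<s}r\,a_r\zeta_r,\\
\sum_t(\bar\theta-\vartheta_t)\zeta_t&=\sum_sa_s\zeta_s^2+\sum_sa_s\zeta_s\sum_{r<s}\zeta_r.
\end{align*}
Since $a_s\leq\gamma/s$, the two double sums are martingales with second moment $O(\log k)$. The two single sums are bounded by a constant times $\log k$. They are equivalent in probability to $\gamma^2\log k$ and $\gamma\log k$ respectively. Therefore
\begin{equation}\label{eq:QW}
\frac1{\log k}\sum_t(\bar\theta-\vartheta_t)^2\to\gamma^2\qquad\text{and}\qquad\frac1{\log k}\sum_t(\bar\theta-\vartheta_t)\zeta_t\to\gamma\qquad\text{in }L^1.
\end{equation}
On this block, the maximum likelihood estimator $\hat\theta$ is the projection of the empirical mean $\bar X$ on $[-1/2,1/2]$. The variable
\[
k(\bar X-\bar\theta)=\sum_t(X_t-\vartheta_t)-\sum_ss\,a_s\zeta_s
\]
has second moment $O(k)$. So $k\,\Ebb(\hat\theta-\bar\theta)^2=O(1)$, and the first limit in \eqref{eq:QW} also holds with $\hat\theta$ in place of $\bar\theta$.

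Uniformly over $|\theta|\leq3/4$, Taylor's formula gives
\[
\log\frac{1+\theta X_t}{1+\vartheta_tX_t}=\log\big(1+(\theta-\vartheta_t)\zeta_t\big)=(\theta-\vartheta_t)\zeta_t-\frac{(\theta-\vartheta_t)^2}{2}\big(1+O(|\theta|+|\vartheta_t|)\big).
\]
Integrating against $p^\star_t$ shows that the conditional divergence is $\frac12(\theta-\vartheta_t)^2(1+O(|\theta|+|\vartheta_t|))$. For $\theta$ equal to $\bar\theta$, $\hat\theta$ or $\vartheta_t+\delta$, the $O$ terms are bounded and tend to zero in probability, uniformly in $t$. Also, $\delta\sum_t\zeta_t$ has second moment $O(\log k)$.

By \eqref{eq:QW} and uniform integrability, we get four limits in $L^1$ for sums over the block divided by $\frac12\log k$. The divergence of $\hat\theta$ tends to $\gamma^2$, and the log-likelihood ratio of $\bar\theta$ tends to $2\gamma-\gamma^2$. The divergence of $p^0$ tends to $\rho$, and its log-likelihood ratio tends to $-\rho$. These limits in $L^1$ are preserved by averaging over the $D$ blocks. Since the likelihood of $\hat\theta$ is at least that of $\bar\theta$ on each block, \eqref{eq:goal} follows.

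\paragraph{Setting (b).}
Let the $X_t$ be i.i.d.\ uniform on $[0,1]$, so that $p^\star_t=1$. For an integer $k$ chosen below, let $r_*$ and $r_j$, $j\in\{0,\dots,k\}^D$, be distinct Rademacher functions on $[0,1]$. Their values at $X_t$ are independent uniform signs. Let $\chi(u)=\cos(\pi u/2)\one_{|u|\leq1}$, and for $\theta\in[0,1]^D$ let
\[
\chi_j(\theta)=\prod_{i=1}^D\chi(k\theta_i-j_i),\qquad f_\theta=\sum_j\chi_j(\theta)\,r_j.
\]
At most $2^D$ of the $\chi_j(\theta)$ are non-zero, and $\sum_j\chi_j(\theta)^2=1$. Hence $\int f_\theta=0$, $\int f_\theta^2=1$, $|f_\theta|\leq2^{D/2}$ and $f_{j/k}=r_j$. Moreover $|f_\theta-f_{\theta'}|\leq C_Dk\|\theta-\theta'\|_\infty$, where $C_D$ depends only on $D$. Set
\[
\delta=\gamma\sqrt{2H_n},\qquad k=\Big\lfloor\frac1{C_D\delta}\Big\rfloor,\qquad p_{\theta,t}=1+\delta f_\theta,\qquad p^0_t=1+\sqrt{2\rho H_n}\,r_*.
\]
For large $n$, these densities lie in $[1/2,3/2]$, and $\theta\mapsto\log p_{\theta,t}$ is $2$-Lipschitz. Uniformly in $\theta$, $\Kbf_n(p_\theta)\sim\delta^2/2=\gamma^2H_n$. In the same way, $\Kbf_n(p^0)/H_n\to\rho$. Since $\mathbf L_n(p^0)$ has mean $-\Kbf_n(p^0)$ and variance $O(H_n/n)=o(H_n^2)$, we also have $\mathbf L_n(p^0)/H_n\to-\rho$.

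It remains to bound $\mathbf L_n(\hat p)$. With $S_j=\sum_tr_j(X_t)$,
\[
\mathbf L_n(p_{j/k})=\frac12\log(1-\delta^2)+\frac{S_j}{n}\artanh\delta.
\]
The $S_j$ are $(k+1)^D=n^{D/2-o(1)}$ independent sums of $n$ random signs. By Cram\'er's moderate deviation theorem \cite[Section XVI.7]{feller}, for each fixed $u>0$ we have $\Pbb(S_j\geq\sqrt{un\log n})=n^{-u/2+o(1)}$. So for each $u<D$, $\max_jS_j\geq\sqrt{un\log n}$ with probability tending to one. Thus $\max_jS_j/n\geq(1-o_\Pbb(1))\sqrt{2H_n}$, and $\mathbf L_n(\hat p)\geq(2\gamma-\gamma^2-o_\Pbb(1))H_n$. This proves \eqref{eq:goal}. \qed

\section{Proof of the Lemmas}\label{app:lemmas}

We use the standard volume bound: a subset of a $d$-ball of radius $R$ contains an $r$-net with at most $(1+2R/r)^D$ points. In particular, $\Theta$ is covered by at most $(1+2A/r)^D$ \emph{cells} $\{\theta\in\Theta:d(\theta,\theta_j)\leq r\}$, with centres $\theta_j\in\Theta$.

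\subsection{A chaining bound}

\begin{lemma}\label{lem:chain}
Let $\Theta'$ be a cell with centre $\theta_0$ and radius $r$. Suppose that $h_t(\theta_0)=0$ and that $|h_t(\theta)-h_t(\theta')|\leq\xi_t\,d(\theta,\theta')$ on $\Theta'$, where $\xi_t$ is a predictable function of $X_t$ with values in $\{0,1\}$. Let $V=\sum_t\Ebb_t\xi_t$. If $|\lambda|r\leq1/2$, then
\[
\Ebb\exp\Big(\sup_{\theta\in\Theta'}\lambda Z(h(\theta))-4\lambda^2r^2V\Big)\leq16^D.
\]
\end{lemma}

\begin{proof}
Let $\Ncal_0=\{\theta_0\}$. For $k\geq1$, let $\Ncal_k$ be an $r2^{-k}$-net of $\Theta'$ with $|\Ncal_k|\leq2^{(k+2)D}$. Give each $u\in\Ncal_k$ a parent $u'\in\Ncal_{k-1}$ with $d(u,u')\leq r2^{1-k}$, and let
\[
W_k=\max_{u\in\Ncal_k}\lambda Z\big(h(u)-h(u')\big).
\]
The map $\theta\mapsto Z(h(\theta))$ is $2n$-Lipschitz. So the series $\sum_kW_k$ converges absolutely, and it bounds $\sup_{\Theta'}\lambda Z(h(\theta))$. Since $|2^k\lambda(h_t(u)-h_t(u'))|\leq2|\lambda|r\xi_t\leq1$, inequality \eqref{eq:super} gives
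\[
\Ebb\exp(2^kW_k-4\lambda^2r^2V)\leq|\Ncal_k|.
\]
By H\"older's inequality with weights $2^{-k}$, $k\geq1$, and Fatou's lemma, the expectation in the statement is at most $\prod_k|\Ncal_k|^{2^{-k}}$. This is at most $2^{4D}$, because $\sum_{k\geq1}(k+2)2^{-k}=4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shtarkov}}

Let $W(\theta)=\prod_te^{\lambda f_t(\theta)}/\Ebb_te^{\lambda f_t(\theta)}$. Cover $\Theta$ with cells of radius $r$, where $|\lambda|r=\frac12\big(1\wedge\sqrt{D/n}\big)$, and fix a cell with centre $\theta_j$.

The variable $W(\theta_j)$ is the terminal value of a positive martingale with mean one. Let $\Pbb^j$ be the probability with density $W(\theta_j)$ with respect to $\Pbb$. Its conditional expectations are
\[
\Ebb^j_th_t=\Ebb_t\big[h_te^{\lambda f_t(\theta_j)}\big]\big/\,\Ebb_te^{\lambda f_t(\theta_j)}.
\]
Let $h_t(\theta)=f_t(\theta)-f_t(\theta_j)$. By Jensen's inequality,
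\[
\log\frac{W(\theta)}{W(\theta_j)}=\sum_t\Big(\lambda h_t(\theta)-\log\Ebb^j_te^{\lambda h_t(\theta)}\Big)\leq\lambda\sum_t\big(h_t(\theta)-\Ebb^j_th_t(\theta)\big).
\]
Apply Lemma~\ref{lem:chain} under $\Pbb^j$, with $\xi_t=1$. The supremum of $W$ over the cell has $\Pbb$-expectation at most $16^De^{4\lambda^2r^2n}\leq(16e)^D$. The number of cells is at most
\[
\Big(1+4|\lambda|A\big(1\vee\sqrt{n/D}\big)\Big)^D\leq(1+4A)^D\Big(1+|\lambda|A\sqrt{n/D}\Big)^D\leq(5\sqrt2A)^D\Big(1+\frac{\lambda^2nA^2}{D}\Big)^{D/2}.
\]
Summing over the cells and using $80e\sqrt2\leq310$ concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:slice}}

Cover $\Theta$ with at most $(1+8A/s)^D$ cells of radius $s/4$, and fix a cell with centre $\theta_j$. Let $\xi_t=\one_{v_t(\theta_j)>3s/4}$ and $V=\sum_t\Ebb_t\xi_t$.

If $\xi_t=0$, then $v_t\leq s$ on the whole cell, so $g_s(v_t)$ vanishes there. Since $g_s$ is $1$-Lipschitz with values in $[0,s]$, for all $\theta,\theta'$ in the cell,
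\[
|g_s(v_t(\theta))-g_s(v_t(\theta'))|\leq\xi_t\,d(\theta,\theta')\qquad\text{and}\qquad0\leq g_s(v_t(\theta_j))\leq s\,\xi_t.
\]
If $\xi_t=1$, then $v_t>s/2$ on the whole cell. Hence $V\leq V_s(\theta)$ for every $\theta$ in the cell.

By \eqref{eq:super},
\[
\Ebb\exp\Big(\lambda Z\big(g_s(v(\theta_j))\big)-\lambda^2s^2V\Big)\leq1.
\]
By Lemma~\ref{lem:chain}, with the supremum taken over the cell,
\[
\Ebb\exp\Big(\sup_\theta\lambda Z\big(g_s(v(\theta))-g_s(v(\theta_j))\big)-\frac14\lambda^2s^2V\Big)\leq16^D.
\]
By the Cauchy-Schwarz inequality,
\[
\Ebb\exp\bigg(\frac12\Big[\sup_\theta\lambda Z\big(g_s(v(\theta))\big)-\frac54\lambda^2s^2V\Big]\bigg)\leq4^D.
\]
It remains to use $V\leq V_s(\theta)$ and to sum over the cells. \qed

\end{document}
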